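# Sharp limits for local post-processors in elliptic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much accuracy local post-processing can extract from a finite element solution of Poisson's equation on an unstructured mesh, for every degree $p\ge1$ and every dimension $d\ge2$.

Given a stable post-processor of radius $H$, linear or not, every shape-regular quasi-uniform mesh of size $h$ has a local refinement on which the recovered gradient has error at least $c\,h^p(h/H)^p$ for some smooth solution. On randomly refined meshes the bound is $c\,h^p(h/H)^{p+d/2}$. Hence no stable post-processor with a bounded stencil is superconvergent on general meshes, even if Galerkin orthogonality is enforced afterwards. For linear post-processors the same orders are obtained when the weights grow like any power of $1/h$.

In the periodic setting, convolution filters attain these orders, on random meshes up to the classical order $2p$. Repeating the orthogonal correction yields arbitrarily high order.

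## 1. Introduction

Finite element solutions are routinely passed through a post-processor, such as a convolution filter [BS77] or a patch recovery [ZZ92, ZN05], in the hope that the result $u^*$ converges faster than the computed solution $u_h$. Recovery-based *a posteriori* estimators rest on this hope [AO00]. So does the proposal of Dedner, Giesselmann, Pryer and Ryan [DGPR19] to make the post-processed solution the primary approximation. They pass to
$$u^{**}=u^*-Ru^*+u_h,\tag{1.1}$$
where $R$ is the Ritz projection. They prove that $u^{**}$ is at least as accurate as $u^*$ in energy and that it has a reliable and efficient residual estimator. Whether $u^*$ is superconvergent is an input to their theory.

The standard proofs of superconvergence for a bounded stencil need a structured mesh: translation invariant, locally symmetric [SSW96], or close to a pattern of parallelograms [BX03, XZ04]. See [GZ24] for a survey. On general meshes, a gain has been bought with wider patches [Wan00, HSWW01] or a growing number of smoothing steps [BX03, LSZ26]. Is this a weakness of the known post-processors, or is it unavoidable? *Our aim is to find the best accuracy that any local post-processor can reach on an unstructured mesh.*

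We ask only two things of the post-processor:

1. Its value at $x$ is computed from the mesh, the load and $u_h$ within distance $H\ge h$ of $x$.
2. It respects the addition of constants and is Lipschitz continuous in $u_h$, with scaled constant $\Lambda$.

It may be nonlinear, solve local problems exactly, or be tuned to the meshes at hand. We prove the following.

1. For bounded $\Lambda$, the worst-case error in the recovered $j$-th derivatives is at least $c\,h^{2p}H^{1-p-j}$. On randomly refined meshes the bound carries an extra factor $(h/H)^{d/2}$. Linear post-processors with $\Lambda$ polynomial in $1/h$ can gain at most a factor $h^{o(1)}$. See Theorem 3.6.
2. With a bounded stencil and bounded $\Lambda$, neither $u^*$ nor $u^{**}$ is superconvergent on general meshes, and no Hessian recovery for linear elements converges. See Theorem 3.7 and Corollary 3.8.
3. The bounds are sharp, and repeating (1.1) overcomes them. See Theorems 4.1 and 4.2.

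For $H=h^{1-\nu}$ with $0\le\nu<1$, no linear post-processor with polynomially bounded $\Lambda$ exceeds the following orders.

| Error | Worst mesh | Random mesh |
|---|---|---|
| $u-u^*$ in $L^2$ | $p+1+(p-1)\nu$ | $p+1+(p-1+d/2)\nu$ |
| $u-u^*$ in energy | $p+p\nu$ | $p+(p+d/2)\nu$ |
| $u-u^{**}$ in energy | $p+2p\nu$ | $p+(2p+d/2)\nu$ |

On the torus, filters attain the worst-mesh orders. They attain the random-mesh orders as long as these do not exceed $2p$, $2p$ and $3p$ respectively.

The obstruction is that refining the mesh somewhere else changes $u_h$ near $x$ by an almost harmonic function. A local procedure cannot tell this change from a change of the exact solution. To our knowledge, earlier negative evidence consists of numerical observations and failures of particular operators, and the upper bounds on random meshes are also new.

Notation is fixed in §2 and the lower bounds are proved in §3. In §4 we treat specific post-processors, with their history, and prove the upper bounds.

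## 2. Problem setup and notation

Let $d\ge2$ and $p\ge1$. Either $\Omega\subset\mathbb R^d$ is a bounded Lipschitz polyhedron and $X=H^1_0(\Omega)$, or $\Omega=\mathbb R^d/\mathbb Z^d$ and $X=H^1(\Omega)$. We seek $u\in X$ with
$$a(u,v):=\int_\Omega\nabla u\cdot\nabla v=\int_\Omega fv\qquad\forall v\in X .$$
On the torus, loads have mean zero and solutions are determined up to a constant.

Fix $\gamma>0$. A conforming simplicial mesh $\mathcal T$ is *regular of size $h$* if each element has diameter at most $h$ and contains a ball of radius $\gamma h$. Throughout, $h$ is small. Let $\mathbb V(\mathcal T)\subset X$ be the continuous piecewise polynomials of degree at most $p$. Let $R$ be the Ritz projection onto this space, mean-preserving on the torus, so that $u_h=Ru$. A finite element function $v$ is *discretely harmonic* in a ball $D$ if $a(v,\psi)=0$ for all $\psi\in\mathbb V(\mathcal T)$ with compact support in $D$.

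We write $\|\cdot\|_D$ and $\|\cdot\|_{\infty,D}$ for the $L^2$ and maximum norms on $D$, and omit $D=\Omega$. The fundamental solution of $-\Delta$ is $\Gamma$. We fix a radial $\varphi\in C_c^\infty(B(0,1/16))$ with integral one and put $\varphi_r=r^{-d}\varphi(\cdot/r)$.

The lower bounds need only a finite-dimensional family of smooth solutions. Fix a ball $B\Subset\Omega$, centred at the origin, and $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\overline B$. On the torus, $\chi$ is supported inside one period cell. Let $\mathbb H$ be the harmonic polynomials of degree at most $p+1$ that vanish at $0$, with a Euclidean norm $|\cdot|$. Let $\mathbb H_{p+1}$ be the homogeneous ones of degree $p+1$. Put
$$u_Q=\chi Q,\qquad f_Q=-\Delta u_Q\qquad(Q\in\mathbb H).$$
Note that $f_Q=0$ on $B$. Constants hidden in $\lesssim$ depend only on $d,p,\gamma,\Omega,B,\chi$ and the other fixed choices above.

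**Definition 2.1 (Local recovery).** Let $0\le j\le p+1$, $H\ge h$ and $\Lambda\ge1$. A *recovery of order $j$* assigns to a mesh $\mathcal T$, a load $f$ and $v\in\mathbb V(\mathcal T)$ a square integrable field $\mathcal D(\mathcal T,f,v)$, intended to approximate $D^ju$ when $v=u_h$. It is *$(H,\Lambda)$-local* if
$$|\mathcal D(\mathcal T,f,v)(x)-\mathcal D(\mathcal T',f',v')(x)|\le\Lambda H^{1-j}\|\nabla(v-v')\|_{\infty,B(x,H)}\tag{2.1}$$
whenever $B(x,H)\subset B$, the two meshes have the same elements meeting $B(x,H)$, the point $x$ lies on no face, and $f=f'$ on $B(x,H)$. For $j=0$ we write $u^*=\mathcal D$ and impose (2.1) on $u^*-v$ instead. The recovery is *linear* if it is linear in $(f,v)$.

**Definition 2.2 (Locally refined family).** Let $y_i$ be the points of $\ell\mathbb Z^d$ with $B(y_i,\ell)\subset\Omega$. On the torus we require $1/\ell\in\mathbb N$. Consider regular meshes $\mathcal T_\xi$ of size $h$, indexed by $\xi=(\xi_i)$ with $\xi_i\in\{0,1\}$. They form a *locally refined family with spacing $\ell$* if $\mathcal T_\xi$ arises from $\mathcal T_0$ by performing, for each $i$ with $\xi_i=1$, a fixed subdivision that

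- affects only elements contained in $B(y_i,\ell/3)$, and
- puts a vertex in the interior of every element and every face of $\mathcal T_0$ that meets $B(y_i,\ell/4)$.

Expectations refer to independent, uniformly distributed $\xi_i$. We write $s_i=2\xi_i-1$, and $R_\xi$ for the Ritz projection on $\mathcal T_\xi$.

Every regular mesh generates such a family for $\ell\ge12h$, after $\gamma$ is decreased. Split each element meeting $B(y_i,\ell/4)$ at its barycentre. Then split each original face shared by two such elements at its barycentre, together with the two adjacent simplices.

We end the section with the interior estimate of Schatz and Wahlbin [SW95, Theorem 1.2], combined with interpolation.

**Theorem 2.3 (Interior estimate).** *Let $D_0\Subset D_1$ be concentric balls covered by a regular mesh of sufficiently small size $h$. Let $z_h$ be a finite element function with $a(z-z_h,\psi)=0$ for all finite element functions $\psi$ compactly supported in $D_1$. Then, for each integer $s\ge0$,*
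$$\|\nabla(z-z_h)\|_{\infty,D_0}\le C\big(h^p\|z\|_{W^{p+1,\infty}(D_1)}+\|z-z_h\|_{H^{-s}(D_1)}\big),$$
*where $C$ depends only on $d,p,\gamma,s$ and the two radii.*

Together with the energy estimate and Poincaré's inequality, this gives
$$\|\nabla(Q-Ru_Q)\|_{\infty,B}\lesssim h^p|Q|\qquad(Q\in\mathbb H).\tag{2.2}$$

## 3. Local refinement and lower error estimates

The section has two parts. The first shows that a local refinement acts at a distance like a multipole of order $p+1$, whose strength is given by a positive definite form. The second shows that a local recovery cannot remove these multipole fields.

### 3.1. The effect of one refinement

We begin with a finite element version of harmonic approximation, a device familiar from homogenization [AL87].

**Lemma 3.1 (Harmonic approximation).** *Let $v$ be discretely harmonic in $B(x,\rho)\subset B$, with $\rho/h$ larger than a fixed constant. Put $N=\rho^{-d/2}\|\nabla v\|_{B(x,\rho)}$. There is a function $\hat v$, harmonic in $B(x,\rho/2)$ and linear in $v$, such that*
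$$\|D^k\hat v\|_{\infty,B(x,\rho/2)}\lesssim\rho^{1-k}N\quad(1\le k\le p+2),\qquad \|\nabla(v-\hat v)\|_{\infty,B(x,\rho/4)}\lesssim(h/\rho)^pN .$$

*Proof.* Rescale to $x=0$, $\rho=1$, and subtract the mean of $v$. Take $\zeta\in C_c^\infty(B(0,7/8))$ equal to one on $B(0,3/4)$. Define a distribution $g$ on the unit ball by
$$\langle g,\phi\rangle=a\big(v,\zeta\,(\Gamma*\phi)\big).$$
Testing with $\phi=-\Delta\psi$, where $\psi\in C_c^\infty(B(0,3/4))$, shows that $\hat v=v-g$ is harmonic in $B(0,3/4)$.

For integers $s\ge0$ we have $\|\zeta(\Gamma*\phi)\|_{H^{s+2}}\lesssim\|\phi\|_{H^s}$. Hence $\|g\|_{L^2}\lesssim N$, and interior estimates for harmonic functions bound $\hat v$ and its derivatives.

Since $v$ is discretely harmonic, we may subtract the Scott–Zhang interpolant of $\zeta(\Gamma*\phi)$ in the definition of $g$. This gives $\|g\|_{H^{1-p}}\lesssim h^pN$. Now apply Theorem 2.3 to $z=\hat v$ and $z_h=v$, with $s=p-1$ and radii $1/4$ and $1/2$. ∎

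Fix a locally refined family, an index $i$ with $B(y_i,\ell)\subset B$, and all components of $\xi$ other than $\xi_i$. Let $\mathcal T,\mathcal T'$ be the meshes for $\xi_i=0,1$, with Ritz projections $R,R'$. Then $P=P_i=R'-R$ is an $a$-orthogonal projection. Put $\omega=B(y_i,\ell/2)$ and
$$M(Q,Q')=M_i(Q,Q')=h^{-2p}\ell^{-d}\,a(Pu_Q,Pu_{Q'}).$$
All estimates below are uniform in the other components of $\xi$.

**Lemma 3.2 (Strength of a refinement).** *There is a constant $m\ge32$ such that the following hold for $\ell\ge mh$.*

*(a) If $z\in X$ and $Z\in H^1(\omega)$ are harmonic in $\omega$, then $\|\nabla Pz\|\lesssim\|\nabla(Z-Rz)\|_\omega$.*

*(b) $M(Q,Q)\lesssim|Q|^2$ on $\mathbb H$, and $M(Q,Q)\gtrsim|Q|^2$ on $\mathbb H_{p+1}$.*

*Proof.* (a) Let $w=Pz$, and let $\mathcal Iw\in\mathbb V(\mathcal T)$ be its Lagrange interpolant. Then $w-\mathcal Iw\in H^1_0(\omega)$, and inverse estimates give $\|\nabla(w-\mathcal Iw)\|\lesssim\|\nabla w\|$. The claim follows from
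$$\|\nabla w\|^2=a(z-Rz,w)=a(z-Rz,w-\mathcal Iw)=a(Z-Rz,w-\mathcal Iw).$$

(b) The upper bound follows from (a) with $Z=Q$ and (2.2).

For the lower bound, let $Q\in\mathbb H_{p+1}$ and $v=Ru_Q$. Define
$$\eta^2=\sum_Kh^2\|\Delta v\|_K^2+\sum_Fh\,\|[\![\nabla v]\!]\|_F^2,$$
with sums over the elements and faces of $\mathcal T$ that meet $B(y_i,\ell/4)$. For $\psi\in\mathbb V(\mathcal T')$ supported in $\omega$ we have $a(v,\psi)=-a(Pu_Q,\psi)$. Take for $\psi$ the hat function of the new vertex in $K$ times $\Delta v|_K$. Then take the hat function of the new vertex in $F$ times the jump, extended constantly in the normal direction. The standard interior node argument [MNS00] gives $\eta\lesssim\|\nabla Pu_Q\|$.

Let $Z$ be harmonic in $\omega_0=B(y_i,\ell/8)$ with $Z=v$ on $\partial\omega_0$. Extend $\psi=v-Z$ by zero, and let $\psi_h$ be its Scott–Zhang interpolant, which is supported in $B(y_i,\ell/4)$. Elementwise integration by parts gives
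$$\|\nabla\psi\|^2=a(v,\psi-\psi_h)\lesssim\eta\|\nabla\psi\|.$$
Thus $\|\nabla(Z-v)\|_{\omega_0}\lesssim\|\nabla Pu_Q\|$.

By Dirichlet's principle and (2.2),
$$\|\nabla(Z-Q)\|_{\omega_0}\le\|\nabla(v-Q)\|_{\omega_0}\lesssim h^p\ell^{d/2}|Q|.$$
Therefore $|D^{p+1}(Z-Q)|\lesssim m^{-p}|Q|$ on $B(y_i,\ell/16)$. For each element $K$ in that ball,
$$\|\nabla(Z-v)\|_K\ge\inf_{q\in\mathbb P_p}\|\nabla(Z-q)\|_K\ge(c-Cm^{-p})\,h^{p+d/2}|Q|.$$
Choose $m$ large and sum the squares over these $\gtrsim(\ell/h)^d$ elements. ∎

From now on $m$ is fixed and $\ell\ge mh$. For $z\ne0$, let $J(z)\in\mathbb H_{p+1}$ be the term of degree $p+1$ in the Taylor expansion of $t\mapsto\Gamma(z-t)$ at $t=0$. As a function of $z$, it is harmonic and homogeneous of degree $1-d-p$. In the next lemma $M$ plays the part of the polarization tensor of a small inclusion [CV03].

**Lemma 3.3 (Far field of a refinement).** *For each $\theta\in(0,1)$ there is $\tau_0>0$ with the following property. Suppose that $\tau\le\tau_0$ and*
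$$x\in\tfrac12B,\qquad |y-x|=r\le\tau,\qquad |y_i-y|\le\tau r,\qquad \ell\le\tau r .$$
*Put $\Theta=h^{2p}\ell^dr^{-p-d}$ and $\Phi_Q(x')=h^{2p}\ell^dM\big(Q,J(x'-y)\big)$. Then*
$$\|\nabla(Pu_Q-\Phi_Q)\|_{\infty,B(x,r/16)}\le\theta\,\Theta\,|Q|\qquad\forall Q\in\mathbb H.$$

*Proof.* Let $w=Pu_Q$, so that $\|\nabla w\|\lesssim h^p\ell^{d/2}|Q|$. The two meshes agree near $B(x,r/2)$, and $w$ is discretely harmonic there.

*Step 1: the size of $w$.* Given $g\in L^2(B(x,r/2))^d$, let $G\in X$ solve $a(G,v)=\int g\cdot\nabla v$ for all $v\in X$. Then $\|\nabla RG\|\le\|g\|$. In $B(y_i,r/4)$ the function $G$ is harmonic and $RG$ is discretely harmonic. Lemma 3.1 on that ball and Lemma 3.2(a) give
$$\|\nabla PG\|\lesssim\ell^{d/2}(h/r)^pr^{-d/2}\|g\|.$$
Since $\int g\cdot\nabla w=a(PG,w)$, we obtain $r^{-d/2}\|\nabla w\|_{B(x,r/2)}\lesssim\Theta|Q|$.

Apply Lemma 3.1 to $w$ on $B(x,r/2)$. Convolution with $\varphi_r$ reproduces harmonic functions, so
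$$\|\nabla(w-\varphi_r*w)\|_{\infty,B(x,r/16)}\lesssim(h/r)^p\Theta|Q|\le\tau\Theta|Q|.\tag{3.1}$$

*Step 2: a dual problem.* Fix $x'\in B(x,r/16)$ and a direction $k$. Now let $G\in X$ solve
$$a(G,v)=\partial_k(\varphi_r*v)(x')\qquad\forall v\in X.$$
Its free-space counterpart is $\mathcal G=(\partial_k\varphi_r*\Gamma)(x'-\cdot)$, which equals $(\partial_k\Gamma)(x'-\cdot)$ outside $B(x',r/16)$.

The function $\Delta(\chi\mathcal G-G)$ is uniformly bounded, and $\|D^2(\chi\mathcal G)\|\lesssim r^{-1-d/2}$. Hence
$$\|\nabla(\chi\mathcal G-RG)\|\lesssim1+hr^{-1-d/2}\lesssim\tau r^{-d/2}.\tag{3.2}$$
The Taylor term of degree $p+1$ of $\mathcal G$ at $y$ is $Q'=(\partial_kJ)(x'-y)$, and $|Q'|\lesssim r^{-p-d}$. With $z=G-u_{Q'}$,
$$\partial_k(\varphi_r*w)(x')=a(PG,w)=\partial_k\Phi_Q(x')+a(Pz,w).\tag{3.3}$$

*Step 3: the remainder.* Let $\tau\le\sigma\le1/16$ and $D=B(y,8\sigma r)$. By Taylor's theorem there is a harmonic polynomial $T$ of degree at most $p$ with
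$$|\nabla(\mathcal G-Q'-T)|\lesssim\sigma^{p+1}r^{-d}\quad\text{on }D.$$
The finite element function
$$Rz-T=(RG-\mathcal G)+(\mathcal G-Q'-T)+(Q'-Ru_{Q'})$$
is discretely harmonic in $D$. By (3.2) and (2.2),
$$(\sigma r)^{-d/2}\|\nabla(Rz-T)\|_D\lesssim r^{-d}\big(\sigma^{p+1}+\sigma^{-d/2}\tau\big).$$
Since $\omega\subset B(y,2\sigma r)$, Lemma 3.1 on $D$ and Lemma 3.2(a) give
$$\|\nabla Pz\|\lesssim\ell^{d/2}\Big(\frac h{\sigma r}\Big)^pr^{-d}\big(\sigma^{p+1}+\sigma^{-d/2}\tau\big).$$
Thus $|a(Pz,w)|\lesssim(\sigma+\sigma^{-p-d/2}\tau)\Theta|Q|$. Combine this with (3.1) and (3.3). Choose first $\sigma$ and then $\tau_0$ small. ∎

### 3.2. Lower error estimates

Assume $mh\le\ell\le2mH$ and define
$$\mathcal E(\rho)=\Big(\frac h\rho\Big)^{2p}\Big(\frac\ell\rho\Big)^{d/2}.$$
Everything will follow from the recovery of a single derivative of top order. Let $\mathcal D$ be a scalar recovery of $\partial_1^{p+1}u$ that satisfies (2.1) with $j=p+1$. Fix $x\in\frac12B$ lying on no face of any $\mathcal T_\xi$, and set
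$$e(\xi,Q)=\mathcal D(\mathcal T_\xi,f_Q,R_\xi u_Q)(x)-\partial_1^{p+1}Q,\qquad \epsilon^2=\mathbb E\int_{|Q|\le1}e(\xi,Q)^2\,dQ .$$

**Lemma 3.4 (Linear recoveries).** *Let $\mathcal D$ be linear and let $\kappa>0$. There is $c=c(\kappa)>0$ such that $\Lambda^\kappa H\le c$ implies $\epsilon\ge c\Lambda^{-\kappa}\mathcal E(H)$.*

*Proof.* Put $\lambda(v)=\mathcal D(\mathcal T_\xi,0,v)(x)$, so that $e(\xi,Q)=\lambda(R_\xi u_Q)-\partial_1^{p+1}Q$ is linear in $Q$. For $\rho\ge H$ define
$$S(\rho)=\max\big\{|\lambda(v)|:\ v\text{ discretely harmonic in }B(x,\rho),\ \|\nabla v\|_{\infty,B(x,\rho)}\le\rho^p\big\},$$
and let $\bar S(\rho)=(\mathbb E\,S(\rho)^2)^{1/2}$. We claim that for each $\theta\in(0,\frac12)$ there are constants $A$ and $C_\theta$ with
$$\bar S(\rho)\le\theta\,\bar S(\rho/4)+C_\theta\,\frac{\epsilon}{\mathcal E(\rho)}\qquad\text{for }AH\le\rho\le1/A.\tag{3.4}$$

Let $\mathcal F$ be generated by the $\xi_i$ with $|y_i-x|\le2\rho$. For large $A$ these variables determine the elements meeting $B(x,\rho)$. They therefore determine $\lambda$, $S(\rho)$, $S(\rho/4)$ and a maximiser $v$ for $S(\rho)$ on those elements. We work conditionally on $\mathcal F$. Put $\theta_1=4^{-p}\theta/3$ and $r=4\rho$.

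*Step 1: approximation by multipoles.* For large $A$, Lemma 3.1 gives $|\nabla(v-\hat v)|\le\theta_1\rho^p$ on $B(x,\rho/4)$. We show that
$$\Big\|\nabla\Big(\hat v-\sum_{k=1}^n\mu_k\big(J(\cdot-y^k)\big)\Big)\Big\|_{\infty,B(x,\rho/4)}\le\theta_1\rho^p.\tag{3.5}$$
Here the $\mu_k$ are linear functionals on $\mathbb H_{p+1}$ with $|\mu_k|\le C_\theta\rho^{2p+d}$. The points $y^k$ are distinct and lie on the sphere $|y-x|=r$. Their number and scaled positions depend only on $\theta$.

Scale to $x=0$, $\rho=1$. The possible gradients $\nabla\hat v$ form a precompact set in $C(\overline{B(0,1/4)})^d$, and each is a limit of gradients of harmonic polynomials. So it suffices to show that the gradient of every harmonic polynomial $Y$ lies in the closed span of the fields
$$\nabla\partial^\beta\Gamma(\cdot-y),\qquad|\beta|=p+1,\quad|y|=4.$$
Let a vector measure $\varpi$ on the closed ball annihilate these fields, and put $U(y)=\int\nabla\Gamma(x'-y)\cdot d\varpi(x')$. For $|y|\ge4$ this function is harmonic, and it tends to zero at infinity together with its derivatives. Also $D^{p+1}U=0$ on $|y|=4$. By the maximum principle $D^{p+1}U=0$ for $|y|\ge4$, and hence $U=0$ there.

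Take a cut-off $\zeta$ equal to one on $B(0,5)$. From $\zeta Y=-\Gamma*\Delta(\zeta Y)$ we get
$$\int\nabla Y\cdot d\varpi=-\int U\,\Delta(\zeta Y)=0.$$
The Hahn–Banach theorem now gives (3.5).

*Step 2: producing the multipoles by refinement.* Take $\tau$ from Lemma 3.3 for an accuracy $\theta_2$ to be fixed below. Let $\Sigma_k=\{i:|y_i-y^k|\le\tau r\}$. Decreasing $\tau$, we may assume that these sets are disjoint and that their variables are independent of $\mathcal F$. For large $A$, Lemma 3.3 applies and $\#\Sigma_k\gtrsim(\tau r/\ell)^d$.

By Lemma 3.2(b), the form $\bar M_i=\mathbb E[M_i\mid\mathcal F]$ is uniformly positive definite on $\mathbb H_{p+1}$. For $i\in\Sigma_k$, define the $\mathcal F$-measurable polynomial $Q_i\in\mathbb H_{p+1}$ by
$$h^{2p}\ell^d\,\bar M_i(Q_i,\cdot)=\frac{\mu_k}{\#\Sigma_k}.$$
Then $|Q_i|\lesssim|\mu_k|\,h^{-2p}\ell^{-d}/\#\Sigma_k$. On the elements meeting $B(x,\rho)$, put
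$$w=\sum_k\sum_{i\in\Sigma_k}\mathbb E[P_iu_{Q_i}\mid\mathcal F].$$
This is a finite element function, discretely harmonic in $B(x,\rho)$. By Lemma 3.3, its gradient differs on $B(x,\rho/4)$ from that of the sum in (3.5) by at most
$$\theta_2\Theta\sum_i|Q_i|\lesssim\theta_2\,r^{-p-d}\sum_k|\mu_k|.$$
Fix $\theta_2$, depending only on $\theta$, so that this difference is at most $\theta_1\rho^p$. Then $|\nabla(v-w)|\le\theta(\rho/4)^p$ on $B(x,\rho/4)$. Consequently
$$|\lambda(v-w)|\le\theta S(\rho/4).$$

*Step 3: the bound for $\lambda(w)$.* By linearity,
$$\lambda(w)=2\sum_i\mathbb E[s_i\,e(\xi,Q_i)\mid\mathcal F].$$
Expand the $Q_i$ in an orthonormal basis $(Q^b)$ of $\mathbb H$. The $s_i$ are conditionally orthonormal, so the Cauchy–Schwarz and Bessel inequalities give
$$|\lambda(w)|^2\le4\sum_i|Q_i|^2\ \sum_b\mathbb E[e(\xi,Q^b)^2\mid\mathcal F].$$
The first sum is at most $C_\theta(\rho/h)^{4p}(\rho/\ell)^d=C_\theta\,\mathcal E(\rho)^{-2}$. The expectation of the second is a fixed multiple of $\epsilon^2$. This proves (3.4).

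*Step 4: iteration.* By (2.1), $S(AH)\le A^p\Lambda$. Put $\rho_n=4^nAH$. As long as $\rho_n\le1/A$, (3.4) yields
$$\bar S(\rho_n)\le\theta^nA^p\Lambda+2C_\theta\,\epsilon/\mathcal E(\rho_n).$$
For a bound from below, let $Q\in\mathbb H$ agree up to a constant with
$$x'\mapsto\operatorname{Re}\big((x_1'-x_1)+\mathrm i(x_2'-x_2)\big)^{p+1}.$$
By (2.2), $|\nabla R_\xi u_Q|\lesssim\rho_n^p$ on $B(x,\rho_n)$, while $\lambda(R_\xi u_Q)=(p+1)!+e(\xi,Q)$. So $\bar S(\rho_n)\ge c_1-C\epsilon$ for a fixed $c_1>0$.

Choose $\theta$ so small that $\alpha=\log4/\log(1/\theta)$ satisfies $\alpha(2p+d/2)\le\kappa$. Let $n$ be minimal with $\theta^nA^p\Lambda\le c_1/2$. Then $\rho_n\le C_\theta\Lambda^\alpha H$, which is at most $1/A$ if $c$ is small. Comparing the two bounds for $\bar S(\rho_n)$ gives
$$\epsilon\ge c\,\mathcal E(\rho_n)\ge c\,\Lambda^{-\kappa}\mathcal E(H),$$
after decreasing $c$. ∎

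For nonlinear recoveries we cannot superpose refinements. Instead we imitate one refinement by a change of the exact solution. We then average over solutions, as in the van Trees inequality of statistics [GL95].

**Lemma 3.5 (Nonlinear recoveries).** *Without linearity, Lemma 3.4 holds for $\kappa=4p+d$.*

*Proof.* Let $r=A\Lambda^2H$, where $A$ is a large constant. Put $y=x+r\mathbf e_1$ and $\delta=(h/r)^{2p}(\ell/r)^d$, so that $\Theta=\delta r^p$.

The polynomial $(\partial_1^{p+1}J)(-\mathbf e_1)$ is nonzero, because $\partial_1^{2p+2}\Gamma(-\mathbf e_1)\ne0$. Let $Q_*$ be its positive multiple of norm $1/4$. By homogeneity and Lemma 3.2(b),
$$\partial_1^{p+1}\Phi_{Q_*}(x)\ge c_2\delta\tag{3.6}$$
for a fixed $c_2>0$.

Take $\tau$ from Lemma 3.3 for a small fixed $\theta$, then $A$ large, then $c$ small. Fix $i$ with $|y_i-y|\le\tau r$, and fix the other components of $\xi$.

*Step 1: imitating the refinement.* We construct a linear map $L:\mathbb H\to\mathbb H$ with
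$$|LQ|\lesssim\delta|Q|,\qquad\partial_1^{p+1}LQ_*\ge c_2\delta/2,\tag{3.7}$$
$$\|\nabla(R'u_Q-Ru_{Q+LQ})\|_{\infty,B(x,H)}\lesssim\delta H^p(H/r)^{1/2}|Q|.\tag{3.8}$$

Let $|Q|\le1$ and $w=Pu_Q$. By Lemma 3.3, $|\nabla w|\lesssim\delta r^p$ on $B(x,r/16)$. Lemma 3.1 on that ball gives
$$|D^k\hat w|\lesssim\delta r^{p+1-k},\qquad|\nabla(w-\hat w)|\lesssim\delta h^p\qquad\text{on }B(x,r/64).$$
Let $Q_1\in\mathbb H$ be, up to a constant, the Taylor polynomial of degree $p+1$ of $\hat w$ at $x$. Then $|Q_1|\lesssim\delta$. The harmonic function $\hat w-\Phi_Q$ has gradient $\lesssim(\theta+h/r)\delta r^p$ on $B(x,r/64)$. Hence
$$|\partial_1^{p+1}(Q_1-\Phi_Q)(x)|\lesssim(\theta+h/r)\delta.\tag{3.9}$$

Put $\rho=(rH)^{1/2}$. The function $v=w-Ru_{Q_1}$ is discretely harmonic in $B(x,\rho)$. By Taylor's theorem and (2.2), on that ball
$$|\nabla v|\lesssim N:=\delta\,(h^p+\rho^{p+1}/r).$$
Apply Lemma 3.1 there. Let $T\in\mathbb H$ be, up to a constant, the Taylor polynomial of degree $p$ of $\hat v$ at $x$. Then $|T|\lesssim\rho^{1-p}N\lesssim\delta\rho$. On $B(x,H)$ we have
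$$|\nabla(v-T)|\lesssim(H/\rho)^pN\lesssim\delta H^p(H/r)^{1/2}.$$
By (2.2), also $|\nabla(T-Ru_T)|\lesssim\delta h^p\rho\le\delta H^p(H/r)^{1/2}$ there.

Set $LQ=Q_1+T$. Since $R'u_Q-Ru_{Q+LQ}=v-Ru_T$, we obtain (3.8). The bounds (3.7) follow from the sizes of $Q_1$ and $T$, together with (3.6) and (3.9).

*Step 2: averaging.* Let $\xi$ and $\xi'$ be the configurations with $i$-th component $0$ and $1$. Their meshes agree near $B(x,H)$, where all the loads vanish. So (2.1) and (3.8) give, for $|Q|\le1$,
$$e(\xi',Q)=e(\xi,Q+LQ)+\partial_1^{p+1}LQ+O(\delta A^{-1/2}).$$
Fix a smooth probability density $\pi$ on $\mathbb H$, with mean $Q_*$ and support in $|Q-Q_*|\le1/4$. Put $F(\xi)=\int e(\xi,Q)\pi(Q)\,dQ$.

By (3.7), the image of $\pi$ under $\mathrm{id}+L$ has a density that is supported in the unit ball and differs from $\pi$ by $O(\delta)$ uniformly. Therefore
$$F(\xi')-F(\xi)\ge\delta\Big(\frac{c_2}2-CA^{-1/2}-C\int_{|Q|\le1}|e(\xi,Q)|\,dQ\Big).$$
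Averaging over the other components gives $2\,\mathbb E[s_iF]\ge\delta(c_2/4-C\epsilon)$.

If $C\epsilon\ge c_2/8$ we are done, since $\mathcal E(H)\lesssim1$. Otherwise, apply Bessel's inequality over the $\gtrsim(\tau r/\ell)^d$ admissible indices $i$:
$$\epsilon^2\gtrsim\mathbb E F^2\gtrsim(r/\ell)^d\delta^2=\mathcal E(r)^2 .$$
Finally, $\mathcal E(r)=A^{-2p-d/2}\Lambda^{-4p-d}\mathcal E(H)$. ∎

In the next two theorems, $\kappa$ is any positive number if the recovery is linear, and $\kappa=4p+d$ otherwise.

**Theorem 3.6 (Lower bound for local recoveries).** *There is $c=c(\kappa)>0$ with the following property. Let $mh\le\ell\le2mH$ and $\Lambda^\kappa H\le c$. For every locally refined family with spacing $\ell$ and every $(H,\Lambda)$-local recovery of order $j\le p+1$, there is $Q\in\mathbb H$ with $|Q|\le1$ and*
$$\Big(\mathbb E\,\|D^ju_Q-\mathcal D(\mathcal T_\xi,f_Q,R_\xi u_Q)\|_B^2\Big)^{1/2}\ge c\,\Lambda^{-\kappa}\,h^{2p}H^{1-p-j}\Big(\frac\ell H\Big)^{d/2}.$$
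*In particular, every regular mesh of size $h$ has a regular refinement on which the error, for some such $Q$, is at least $c\,\Lambda^{-\kappa}h^{2p}H^{1-p-j}$.*

*Proof.* Let $\mathcal D_1$ be the component of $\mathcal D$ that approximates $\partial_1^ju$. Then
$$\widetilde{\mathcal D}=\partial_1^{p+1-j}(\varphi_H*\mathcal D_1)$$
is a $(2H,C\Lambda)$-local scalar recovery of order $p+1$. For $j=0$, split $\mathcal D_1=(\mathcal D_1-v)+v$ to see this. Since $Q$ is harmonic, $\varphi_H*Q=Q$. Therefore
$$\|\widetilde{\mathcal D}-\partial_1^{p+1}Q\|_{\frac12B}\lesssim H^{j-p-1}\|\mathcal D_1-\partial_1^jQ\|_B .$$
Apply Lemma 3.4 or 3.5 to $\widetilde{\mathcal D}$, square, and integrate over $x\in\frac12B$. This proves the bound in mean square over $|Q|\le1$, and hence for some $Q$. For the last statement take $\ell\in[mH,2mH]$ and a worst $\xi$. ∎

**Theorem 3.7 (Lower bound for corrected post-processors).** *Let $u^*$ be an $(H,\Lambda)$-local recovery of order $0$, and put $\Lambda_*=\Lambda(H/h)^{p+1}$. Let $u^{**}-u^*$ be any piecewise polynomial of degree at most $p$ on the mesh, however computed. Suppose that $mh\le\ell\le2mH$ and $\Lambda_*^\kappa H\le c$. Then, for every locally refined family with spacing $\ell$, there is $|Q|\le1$ such that $u=u_Q$ satisfies*
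$$\big(\mathbb E\|u-u^{**}\|_B^2\big)^{1/2}\ge c\,\Lambda_*^{-\kappa}h^{p+1}\mathcal E(H),\qquad\big(\mathbb E\|\nabla(u-u^{**})\|_B^2\big)^{1/2}\ge c\,\Lambda_*^{-\kappa}h^{p}\mathcal E(H).$$
*The gradient is taken elementwise, and the second bound presupposes that $u^*$ is elementwise in $H^1$.*

*Proof.* Let $\Pi_K$ be the $L^2(K)$ projection onto $\mathbb P_{p+1}$. On each element $K$ put
$$\mathcal D=\partial_1^{p+1}\Pi_Ku^*=\partial_1^{p+1}\Pi_K(u^*-v).$$
By an inverse estimate, this is a $(2H,C\Lambda_*)$-local recovery of order $p+1$. For $K\subset B$,
$$h^{p+1}\|\mathcal D-\partial_1^{p+1}Q\|_K\lesssim\inf_{q\in\mathbb P_p}\|Q-u^*-q\|_K .$$
The right-hand side is at most $\|u-u^{**}\|_K$. By Poincaré's inequality it is also at most $Ch\|\nabla(u-u^{**})\|_K$. Conclude as in Theorem 3.6. ∎

Taking $H=O(h)$ in the two theorems gives the following.

**Corollary 3.8 (Bounded stencils).** *Let $H/h$ and $\Lambda$ be bounded. For each of the statements below, every sufficiently fine regular mesh has a regular refinement, and a solution $u=u_Q$ with $|Q|\le1$, for which it holds.*

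1. *The errors of $u^*$ and $u^{**}$ are at least $ch^{p+1}$ in $L^2$ and at least $ch^p$ in energy.*
2. *A recovered gradient has $L^2$ error at least $ch^p$.*
3. *A recovered $(p+1)$-st derivative has $L^2$ error at least $c$. For $p=1$, the recovered Hessian does not converge.*

**Remark 3.9.**

1. If the error is linear in $Q$, then $Q$ can be taken from a fixed basis of $\mathbb H$. A single smooth solution then exhibits the bound along a sequence $h\to0$.
2. If the recovery is linear, $H=h^{1-\nu}$ with $\nu<1$, and $\Lambda$ is at most a power of $1/h$, then all small $\kappa>0$ are admissible. Letting $\kappa\to0$, with $\ell\simeq H$ or $\ell\simeq h$, gives the table in §1.
3. The hypothesis $d\ge2$ enters through $\mathbb H_{p+1}\ne\{0\}$. One-dimensional experiments cannot reveal the obstruction.

## 4. Post-Processors

We now turn to the two families used in [DGPR19]. The first shows that the lower bounds are sharp.

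### 4.1. SIAC post-processors

Smoothness-Increasing Accuracy-Conserving filters descend from Bramble and Schatz [BS77], who reached order $2p$ with $H\simeq h$ on translation invariant meshes. For nonuniform meshes, the choice of a larger scaling $H$ is studied in [LRKV19], in the hyperbolic setting.

In this subsection $\Omega$ is the torus. Let $\mathcal K\in C^{2p+d}_c(B(0,1))$ have integral one and vanishing moments of orders $1,\dots,k-1$. Rescaled tensor products of sufficiently smooth B-spline kernels are examples. For $h\le H\le1/2$ put
$$\mathcal K_H=H^{-d}\mathcal K(\cdot/H),\qquad u^*=\mathcal K_H*u_h.$$
Each $D^ju^*$ with $j\le p+1$ is a linear $(H,\Lambda)$-local recovery, with $\Lambda$ bounded.

Attach independent, identically distributed variables $\xi_i$ to the points $y_i\in\ell\mathbb Z^d/\mathbb Z^d$. A random regular mesh $\mathcal T_\xi$ of size $h\le\ell$ is *stationary with range $\ell$* if

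- shifting $\xi$ by a lattice vector translates the mesh by that vector, and
- changing $\xi_i$ alters only elements within distance $b\ell$ of $y_i$, for a fixed $b$.

One example is a uniform mesh with independently perturbed vertices. Another is a locally refined family over an $\ell$-periodic mesh, with the same subdivision at every $y_i$. To the latter, both the lower and the upper bounds apply.

Below, $C_u$ depends on $\mathcal K$, on $b$, and on finitely many derivatives of $u\in C^\infty(\Omega)$.

**Theorem 4.1 (Matching upper bounds).** *Let $0\le j\le p+1$.*

*(a) On every regular mesh,*
$$\|D^j(u-u^*)\|\le C_u\big(H^k+h^{2p}H^{1-p-j}\big).$$

*(b) On a stationary random mesh with range $\ell\le2mH$,*
$$\big(\mathbb E\|D^j(u-u^*)\|^2\big)^{1/2}\le C_u\Big(H^k+h^{2p}+h^{2p}H^{1-p-j}(\ell/H)^{d/2}\Big).$$

*(c) The corrected solution (1.1) satisfies*
$$\|u-u^{**}\|+h\|\nabla(u-u^{**})\|\lesssim h^{p+1}\|D^{p+1}(u-u^*)\|.$$

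Part (a) is the classical negative norm argument, and (c) follows from the error identity in [DGPR19]. Part (b) uses translation invariance in distribution, together with a variance estimate of the kind used in stochastic homogenization [GO11].

*Proof.* Put $s=p-1+j\le2p$ and $e=u-u_h$. The moment conditions give $\|D^j(u-\mathcal K_H*u)\|\le C_uH^k$, so it remains to estimate $\mathcal K_H*e$. Duality gives
$$\|v-Rv\|_{H^{1-p}}\lesssim h^p\|\nabla(v-Rv)\|\lesssim h^{2p}\|D^{p+1}v\|.\tag{4.1}$$
The Fourier transform of the kernel satisfies $|\widehat{\mathcal K}(t)|\le C(1+|t|)^{-2p-d}$. Hence
$$\|D^j(\mathcal K_H*v)\|\le CH^{-s}\|v\|_{H^{1-p}}.\tag{4.2}$$
These two estimates prove (a). Part (c) follows from $u-u^{**}=(\mathrm{id}-R)(u-u^*)$ and the standard error estimates for $R$.

For (b), we first treat the mean $\bar e=\mathbb Ee$. The operator $\mathbb E(\mathrm{id}-R_\xi)$ commutes with lattice translations, and so with the difference quotients $\partial_{\ell,n}$ of step $\ell$ in each direction $n$. Thus (4.1) gives
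$$\|\partial_{\ell,n}^s\bar e\|_{H^{1-p}}\le C_uh^{2p}.$$
For frequencies $t$ with $|t|_\infty\le\pi/\ell$, the symbol of $\partial_{\ell,n}$ has modulus at least $2|t_n|/\pi$. These frequencies therefore contribute at most $C_uh^{2p}$ to $\|D^j(\mathcal K_H*\bar e)\|$. For the other frequencies,
$$|t|^s|\widehat{\mathcal K}(Ht)|\le CH^{-s}(\ell/H)^{2p+d-s}\le CH^{-s}(\ell/H)^{d/2}.$$
By (4.1), they contribute at most $C_uh^{2p}H^{-s}(\ell/H)^{d/2}$.

It remains to bound the variance of $F=\partial^\beta(\mathcal K_H*e)(x)$, for fixed $x$ and $|\beta|=j$. Let $G$ solve $a(v,G)=\partial^\beta(\mathcal K_H*v)(x)$ for all $v$ of mean zero. Then
$$\|D^{p+1}G\|\le CH^{-s-d/2},\qquad F=a(e,g),\qquad g=G-RG.$$
Resample $\xi_i$, and mark the resulting quantities with primes. We have
$$F-F'=a(e-e',g)+a(e',g-g').$$
By Galerkin orthogonality we may subtract from $e-e'$ its Scott–Zhang interpolant on $\mathcal T$, and from $g-g'$ its interpolant on $\mathcal T'$. Both differences lie in $\mathbb V(\mathcal T)+\mathbb V(\mathcal T')$. So the remainders vanish outside $\omega_i=B(y_i,(b+4)\ell)$, and their energies are bounded by the energies of the differences on $\omega_i$.

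Theorem 2.3 gives $|\nabla e|+|\nabla e'|\le C_uh^p$. Hence
$$|F-F'|\le C_uh^p\ell^{d/2}\big(\|\nabla g\|_{\omega_i}+\|\nabla g'\|_{\omega_i}\big).$$
The Efron–Stein inequality [Ste86] bounds $\operatorname{Var}F$ by $\frac12\sum_i\mathbb E|F-F'|^2$. Since the $\omega_i$ have bounded overlap,
$$\operatorname{Var}F\le C_uh^{2p}\ell^d\,\mathbb E\|\nabla g\|^2\le C_uh^{4p}H^{-2s}(\ell/H)^d.$$
Integration over $x$ completes the proof. ∎

For $H=h^\mu$ with $0<\mu\le1$ and $k$ large, the term $H^k$ is negligible. Over all stationary random meshes with $\ell\simeq h$, the order $2p$ in $L^2$ is therefore attainable by a stable local post-processor exactly when
$$\mu\le\frac d{2p-2+d}.$$

The correction (1.1) involves a global solve, so applying it repeatedly escapes the lower bounds. The iteration below is a form of defect correction; compare [BMM88, RSD16].

**Theorem 4.2 (Repeated correction).** *Let $u^{(0)}=u_h$ and*
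$$u^{(n+1)}=(\mathrm{id}-R)(\mathcal K_H*u^{(n)})+u_h.$$
*There is a constant $C_1$, independent of $u$, such that on every regular mesh and for $H\ge2C_1h$,*
$$\|\nabla(u-u^{(n)})\|\le C_u\,h^p\big((C_1h/H)^{2pn}+H^k\big).$$

*Proof.* The errors $e_n=u-u^{(n)}$ satisfy $Re_n=0$ and
$$e_{n+1}=(\mathrm{id}-R)(u-\mathcal K_H*u+\mathcal K_H*e_n).$$
Using (4.1) and (4.2) with $j=p+1$, we get
$$\|\nabla e_{n+1}\|\le C_uh^pH^k+(C_1h/H)^{2p}\|\nabla e_n\|.$$
Sum the geometric series. ∎

Thus a bounded stencil and $O(|\log h|)$ solves with the original matrix give order $p+k$ on every regular mesh, for any prescribed $k$.

### 4.2. Superconvergent Patch Recovery

Patch recovery [ZZ92], its polynomial preserving variant [ZN05], and the recovery of function values in [DGPR19] all fit polynomials on a few layers of elements. They are linear and have $H=O(h)$. Their constant $\Lambda$ is bounded when the fits are uniformly well conditioned.

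Corollary 3.8 shows that no choice of sampling points, weights or fitting degree within this class gives superconvergence on all regular meshes. Any reliable estimator for $u-u^{**}$, including that of [DGPR19], inherits the lower bound. For $p=1$, the corollary proves, for every stable local method, the non-convergence of recovered Hessians that Kamenski and Huang report as an observation [KH14].

Post-processing by smoothing is also covered. Li, Shui and Zikatanov [LSZ26] apply $n$ sweeps in the space of degree $p+1$ and bound the energy error by $C_u(h^{p+1}+\varepsilon_nh^p)$. Damped Jacobi sweeps give a linear gradient recovery with $H\simeq nh$. Energy stability and an inverse estimate give $\Lambda\lesssim n^{d/2}$. Letting $h\to0$ in Theorem 3.6 shows that any such bound valid on all regular meshes must have $\varepsilon_n\ge c_\kappa n^{-p-\kappa}$, for every $\kappa>0$.

## 5. Summary Discussion

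We have found the exact trade-off between the radius of a post-processor and its order of accuracy on unstructured meshes. A bounded stencil gains no order in general. A stencil of radius $H$ gains the factor $(h/H)^p$ in energy in the worst case, and a further factor $(h/H)^{d/2}$ on random meshes, up to order $2p$. For linear post-processors, one orthogonal correction doubles the worst-case exponent and can do no more. Repeating the correction gives arbitrarily high order.

The results concern conforming Lagrange elements for the Laplacian, and the upper bounds are proved on the torus. The lower bounds do not cover discontinuous Galerkin methods, or post-processors that use global information about the mesh. Nor do they say that a particular adaptive loop will produce an unfavourable mesh. They do show that any proof of superconvergence for such a loop, with a stable local post-processor of bounded stencil, must use properties of its meshes beyond shape regularity.
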